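\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={3cm,3cm}]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\title{Sharp Erd\H{o}s--Wintner Theorems for Digital Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drmota and Verwee proved effective Erd\H os--Wintner theorems for $q$-ary, bounded Cantor and Zeckendorf expansions, and asked for extensions to general Cantor and linear recurrent bases. We give a necessary and sufficient condition for the existence of a distribution function, together with an effective version, for every lacunary base. This covers all Cantor and Ostrowski bases and all linear recurrent bases of exponential growth. For bases without rare digits, which include those of Drmota and Verwee, we determine the exact order of $\sup_{N'\ge N}\|F_{N'}-F\|_\infty$, with constants that do not depend on the additive function.
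\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Erd\H os and Wintner \cite{EW}, a real additive arithmetic function has a limit law exactly when three series over the primes converge. Effective versions are due to Tenenbaum and Verwee \cite{TV}. The digital counterpart goes back to Delange \cite{D}: for a real $q$-additive function $f$, the distribution functions
\[
F_N(y)=\frac1N\#\{0\le n<N: f(n)\le y\}
\]
converge weakly to a distribution function $F$ if and only if $\sum_j\sum_{d<q}f(dq^j)$ and $\sum_j\sum_{d<q}f(dq^j)^2$ converge. Let $M_j$ and $\sigma_j^2$ be the mean and the variance of the contribution of the digits in positions $\ge j$, and let $Q_F(h)=\sup_y(F(y+h)-F(y))$. Drmota and Verwee \cite[Theorem 2]{DV} proved that
\begin{equation}\label{eqDV}
\|F_N-F\|_\infty\ll Q_F(1/T)+T|M_{L+1}|+T\sqrt h\,\sigma_{L-h},
\end{equation}
where $L=\lfloor\log_qN\rfloor$ and $h=\lceil\log_q(T\log T)\rceil\le L$. They also treated Cantor bases with bounded quotients. For the Zeckendorf expansion they proved the analogue of Delange's criterion and a bound that has an extra term $(\log N)/T$ and needs absolute convergence.

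Two problems were left open in \cite{DV}. The first concerns Cantor bases with unbounded quotients, where Coquet \cite{Co} had given a sufficient condition (see also \cite{BG2}). A criterion and effective bounds for these bases are stated in the arXiv version of \cite{V2}, but we shall see that this criterion is neither necessary nor sufficient. The second concerns linear recurrent bases, where Barat and Grabner \cite{BG1} had given a sufficient condition for recurrences with decreasing coefficients. Verwee \cite{V3} recently found the criterion for $G_{j+2}=aG_{j+1}+bG_j$ with $1\le b\le a$ and $G_1=a+1$. He also proposed a variant of the Zeckendorf bound \cite{V1}, which keeps the term $(\log N)/T$.

In this paper we solve both problems and find the true rate of convergence. We first prove a three series criterion for every base with $G_{j+s}\ge2G_j$ for some fixed $s$. No recurrence or divisibility is assumed, and the digits may be unbounded. An effective version holds in the same generality (Section~\ref{sec:lac}). In the $q$-ary and in the Zeckendorf case it gives, whenever $F$ exists and $G_{L-h}\le N/T$,
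\begin{equation}\label{eqgain}
\|F_N-F\|_\infty\ll \frac1T+Q_F(1/T)\bigl(1+T|M_{L+1}|+T\sigma_{L-h}\bigr).
\end{equation}
Here $1/T\ll_fQ_F(1/T)$, so both tail terms of \eqref{eqDV} gain the factor $Q_F(1/T)$. Cantor and Ostrowski expansions are discussed in Section~\ref{sec:Cantor}.

We then turn to bases in which the frequencies of the digits are bounded below, and prove matching upper and lower bounds for every $f$ (Section~\ref{sec:reg}). The first series enters through a concentration function and the second through a modulus of smoothness of order two. This also gives the exact rates in the two main examples of \cite{DV}, namely $f(G_j)\asymp j^{-\alpha}$ and the Cantor--Lebesgue measures.

\section{Lacunary Digital Expansions}\label{sec:lac}

A \emph{base} is a sequence of integers $1=G_0<G_1<\cdots$. The greedy algorithm writes each $n\ge0$ as $n=\sum_j\delta_j(n)G_j$, where
\[
r_j(n):=\sum_{i<j}\delta_i(n)G_i<G_j\qquad(j\ge0).
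\]
We define $L=L(N)$ by $G_L\le N<G_{L+1}$, and we write $b_j$ for the remainder of $G_{j+1}$ modulo $G_j$. A real function $f$ is \emph{$G$-additive} if $f(0)=0$ and $f=\sum_jX_j$, where $X_j(n)=f(\delta_j(n)G_j)$. We put $f_{<j}=\sum_{i<j}X_i$ and $f_{\ge j}=f-f_{<j}$.

The symbols $\PP_N$ and $\E_N$ refer to the uniform distribution on the integers of $[0,N)$. We set $\varphi_N(t)=\E_Ne^{itf}$ and $H_j=F_{G_j}$. We say that $f$ has the distribution function $F$ if $F_N\to F$ weakly.

The base is \emph{lacunary} if there is an $s$ with $G_{j+s}\ge2G_j$ for all $j$. Unless we say otherwise, the base is lacunary, and implicit constants depend only on the base and on the exponent $\kappa$ introduced below.

\subsection{Blocks and Digit Frequencies}

A \emph{$j$-block} of $[0,N)$ is a maximal set of integers $n<N$ that have the same digits in all positions $\ge j$. The $j$-blocks arise by cutting each $(j+1)$-block, from the left, into pieces of length $G_j$ and at most one shorter piece. We call these pieces \emph{full} and \emph{short}. Thus a $j$-block is an interval $[u,u+b)$ with $b\le G_j$, and
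\[
r_j(u+n)=n,\qquad f(u+n)=f(u)+f(n)\qquad(0\le n<b).
\]

\begin{lemma}\label{Leblocks}
The interval $[0,N)$ has $O(1+N/G_j)$ $j$-blocks, of which $O(1+N/G_{j+1})$ are short. If $N\ge G_j$, the full $j$-blocks cover at least $cN$ integers, where $c>0$ depends only on the base.
\end{lemma}

\begin{proof}
Let $n_j$ be the number of $j$-blocks. At most $n_{j+1}$ of them are short. Hence $n_j\le N/G_j+n_{j+1}$, and so $n_j\le1+\sum_{l\ge j}N/G_l\ll1+N/G_j$.

Cutting an interval of length $\ge G_l$ into pieces of length $G_l$ leaves less than half of it over. Doing this for $l=L(b),\dots,j$, we see that full $j$-blocks cover a proportion $\ge2^{-h-1}$ of $[0,b)$ if $G_j\le b\le G_{j+h}$. This settles the case $N\le G_{j+h}$. For larger $N$, the $(j+h)$-blocks of length $<G_j$ cover $O(NG_j/G_{j+h})$ integers. This is at most $N/2$ if $h$ is a large constant, and the previous observation applies to all other $(j+h)$-blocks.
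\end{proof}

The existence of digit frequencies is essentially known from the theory of odometers \cite{BDL,BG3}. We need a uniform error term, which we obtain by an argument of Doeblin type.

\begin{lemma}\label{Lefreq}
There are $\kappa\in(0,1]$ and a probability measure $\PP$ on digit sequences with the following properties. If $\psi$ depends only on the digits in positions $<k$, then
\begin{equation}\label{eqfreq}
\sum_{n<N}\psi(n)-N\,\E\psi\ll(1+N/G_k)^{1-\kappa}\,G_k\,\E|\psi|\qquad(N\ge1).
\end{equation}
If in addition $\psi\ge0$ and $N\ge G_k$, then $\E_N\psi\asymp\E\psi$.
\end{lemma}

\begin{proof}
Fix $r<G_k$ and put $e(N)=\PP_N(r_k=r)$. Lemma~\ref{Leblocks} gives $e(N)\ll1/N+1/G_k$, and $e(N)\gg1/G_k$ for $N\ge G_k$. For an integer $x\ge G_k$ let
\[
D(x)=\sup_{N,N'\ge x}|e(N)-e(N')|,\qquad l=L(x),\qquad x'=\lfloor x/G_l\rfloor G_l.
\]
Then $x/2<x'\le x$ and $e(x')=e(G_l)$. Given $N\ge x$, choose $n<N$ uniformly. Let $B$ be the length of its $l$-block if that block is short, and let $B=x'$ otherwise. There are $O(N/x)$ short blocks, so
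\[
e(N)=\E_Ne(B),\qquad\PP_N(B=x')\ge c,\qquad\E_N(x/B)\le C.
\]
Let $B'$ be constructed independently from $N'\ge x$, write $\mathbf E$ for the joint expectation, and put $Y=\min(B,B')\le x$. If $Y<G_k$ then $e(B)-e(B')\ll1/Y$. Therefore
\[
|e(N)-e(N')|\le\mathbf E\bigl[D(Y);\,B\ne B',\,Y\ge G_k\bigr]+O(1/x).
\]
By H\"older's inequality,
\[
\mathbf E\bigl[(x/Y)^\kappa;\,B\ne B'\bigr]\le(2C)^\kappa(1-c^2)^{1-\kappa}\le1-c^2/2
\]
if $\kappa$ is small. For any $X$, the number $K=\max_{G_k\le x\le X}x^\kappa D(x)$ thus satisfies $K\le(1-c^2/2)K+O(G_k^{\kappa-1})$. Hence $D(x)\ll G_k^{\kappa-1}x^{-\kappa}$.

So $e(N)$ tends to a limit of order $1/G_k$. These limits are consistent as $k$ varies, and they define $\PP$. This proves the lemma for the indicator of $r_k=r$, since \eqref{eqfreq} is trivial for $N<G_k$. The general case follows by summing over $r$.
\end{proof}

We call $\kappa\in(0,1]$ \emph{admissible} if \eqref{eqfreq} holds. For $\kappa=1$ we also require that $j-L(b_j)$ is bounded on the set of $j$ with $b_j>0$. We fix an admissible $\kappa$, and $\theta\in(0,1)$ such that $(G_i/G_j)^{\min(\kappa,1/2)}\ll\theta^{j-i}$ for $i\le j$.

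\subsection{The Lacunary Erd\H os--Wintner Theorem}

Fix $\tau>0$, let $X_j^*=\max(-\tau,\min(\tau,X_j))$, and set
\[
\lambda_j=\PP(|X_j|>\tau),\qquad m_j=\E X_j^*,\qquad v_j=\Var X_j^*.
\]
These numbers involve only the values $f(dG_j)$ and the densities $\PP(\delta_j=d)$ of the sets $\{n:\delta_j(n)=d\}$.

\begin{theo}\label{Th1}
Let $G$ be a lacunary base. A $G$-additive function $f$ has a distribution function $F$ if and only if the three series
\begin{equation}\label{eqthree}
\sum_{j\ge0}\lambda_j,\qquad\sum_{j\ge0}m_j,\qquad\sum_{j\ge0}v_j
\end{equation}
converge and
\begin{equation}\label{eqlead}
\lim_{N\to\infty}\E_N\min\bigl(1,|X_{L(N)}|\bigr)=0.
\end{equation}
In this case $\sum_jX_j$ converges in $\PP$-probability and has the distribution function $F$. If $G_{j+1}/G_j$ is bounded, then \eqref{eqlead} can be omitted.
\end{theo}

If $G$ satisfies a linear recurrence with constant coefficients, then the Jordan form of the companion matrix and the monotonicity of $G$ give $G_j\asymp j^a\rho^j$. For $\rho>1$ the base is lacunary with bounded quotients. So the three series decide the question for all these bases, whatever the coefficients and the initial values are. A more explicit form is given in Corollary~\ref{Corec}.

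Related two series theorems are known for uniformly elliptic Markov chains \cite{DS}. In our setting digits can be arbitrarily rare and can force arbitrarily long runs of zeros, so we argue directly with blocks. We need an inequality of Tur\'an--Kubilius type and a converse to it.

\begin{lemma}\label{LeTK}
For $j<L(N)$ let $\psi_j$ be a real function of $\delta_j$ with $\E\psi_j=0$. Then $\E_N(\sum_j\psi_j)^2\ll\sum_j\E\psi_j^2$.
\end{lemma}

\begin{proof}
Put $s_j=(\E\psi_j^2)^{1/2}$. For $i<j$ and $b\le G_j$ we have
\[
\sum_{n<b}\psi_i(n)\ll\theta^{j-i}(bG_j)^{1/2}s_i.
\]
For $b\ge G_{i+1}$ this follows from \eqref{eqfreq} with the exponent $\min(\kappa,1/2)$. For $b<G_{i+1}$ the Cauchy--Schwarz inequality gives the sufficient bound $O((bG_{i+1})^{1/2}s_i)$.

A $(j+1)$-block consists of at most $2G_{j+1}/G_j$ $j$-blocks, indexed by the digit $d=\delta_j$. Their lengths $\ell_d$ satisfy $\sum_d\ell_d\psi_j(d)^2\le G_{j+1}\E_{G_{j+1}}\psi_j^2\ll G_{j+1}s_j^2$. So the sum of $\psi_i\psi_j$ over the $(j+1)$-block is
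\[
\ll\theta^{j-i}s_i\sum_d(\ell_dG_j)^{1/2}|\psi_j(d)|\ll\theta^{j-i}G_{j+1}s_is_j.
\]
There are $O(N/G_{j+1})$ such blocks. Hence $\E_N\psi_i\psi_j\ll\theta^{j-i}s_is_j$, which is also true for $i=j$. Summing over $i$ and $j$ proves the lemma.
\end{proof}

\begin{lemma}\label{Leconv}
For every $G$-additive $f$, every $J\ge1$ and every real $t$,
\[
\sum_{j<J}|\varphi_{G_j}(t)|^2\bigl(1-|\E e^{itX_j}|^2\bigr)\ll1-|\varphi_{G_J}(t)|^2.
\]
\end{lemma}

\begin{proof}
Write $u_j=\varphi_{G_j}(t)$. For $n<G_J$ let $Z_k(n)$ be the average of $e^{itf}$ over the $k$-block of $[0,G_J)$ that contains $n$. Put $D_k=Z_k-Z_{k+1}$ and $V_k=\E_{G_J}|D_k|^2$. The $D_k$ are orthogonal, so $\sum_{k<J}V_k=1-|u_J|^2$. If $k<l\le J$, then $|D_k|$ takes the same values on every full $l$-block as on $[0,G_l)$. By Lemma~\ref{Leblocks},
\begin{equation}\label{eqlocal}
\sum_{n<G_l}|D_k(n)|^2\ll G_lV_k.
\end{equation}

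Let $j<J$ and $b=b_j$. On $[0,G_{j+1})$ we have $Z_{j+1}=u_{j+1}$. Moreover $Z_j=e^{itX_j}u_j$ there, except on the last $b$ integers, where $Z_j=e^{itX_j}\varphi_b(t)$. Hence
\begin{equation}\label{eqonestep}
|u_j|^2\bigl(1-|\E e^{itX_j}|^2\bigr)\le\E|e^{itX_j}u_j-u_{j+1}|^2\ll V_j+\frac b{G_{j+1}}|\varphi_b(t)-u_j|^2,
\end{equation}
where the last term is absent if $b=0$. For $b>0$ we have $b(\varphi_b(t)-u_j)=\sum_{k<j}\sum_{n<b}D_k(n)$. Since $D_k$ sums to zero on each $(k+1)$-block, the inner sum reduces to at most $\min(b,G_{k+1})$ terms. Using \eqref{eqlocal} with $l=\max(k,L(b))+1\le j$, we get
\[
\Bigl|\sum_{n<b}D_k(n)\Bigr|^2\ll\min(b,G_{k+1})\,G_lV_k\ll\theta^{j-k}\,b\,G_{j+1}V_k.
\]
The last step is clear if $l=k+1$. Otherwise $b\ge G_{l-1}$, and we use $(G_{k+1}/G_{l-1})(G_l/G_{j+1})\ll\theta^{j-k}$. By the Cauchy--Schwarz inequality, the last term of \eqref{eqonestep} is $\ll\sum_{k<j}\theta^{(j-k)/2}V_k$. It remains to sum over $j$.
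\end{proof}

We denote the tails of the series \eqref{eqthree} by
\[
\Lambda_j=\sum_{k\ge j}\lambda_k,\qquad M_j=\sum_{k\ge j}m_k,\qquad\sigma_j^2=\sum_{k\ge j}v_k.
\]

\begin{proof}[Proof of Theorem~\ref{Th1}]
Suppose first that \eqref{eqlead} holds and that $\sum\lambda_j$ and $\sum v_j$ converge. For $j<L$ we have $\PP_N(X_j\ne X_j^*)\ll\lambda_j$. We apply Lemma~\ref{LeTK} to $X_j^*-m_j$ for $J\le j<L$, and Lemma~\ref{Lefreq} to $f_{<J}$. For fixed $J$ and $N\to\infty$ this gives, uniformly for bounded $t$,
\begin{equation}\label{eqphi}
\varphi_N(t)=e^{it(m_J+\dots+m_{L-1})}\,\E e^{itf_{<J}}+O\bigl(\Lambda_J+|t|\sigma_J\bigr)+o(1).
\end{equation}
Letting $N\to\infty$ in Lemma~\ref{LeTK} shows that $\sum(X_j^*-m_j)$ converges in $L^2(\PP)$. If $\sum m_j$ converges too, then $\sum X_j$ converges in probability by the Borel--Cantelli lemma. By \eqref{eqphi}, $\varphi_N$ tends to the characteristic function of the sum. This proves sufficiency.

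Conversely, suppose that $F$ exists and has the characteristic function $\varphi$. Then $\varphi_N\to\varphi$ locally uniformly. Choose $t_0>0$ with $|\varphi|\ge1/2$ on $[0,t_0]$. The interval $[0,N)$ has at most one short $L$-block, and $\max_{b\le N}(b/N)|\varphi_b(t)-\varphi(t)|\to0$. Hence
\[
\varphi_N(t)=\varphi(t)\,\E_Ne^{itX_L}+o(1),
\]
and so $\E_Ne^{itX_L}\to1$ on $[0,t_0]$. Since
\begin{equation}\label{eqcos}
\int_0^{t_0}(1-\cos tx)\,dt\gg_{t_0}\min(1,x^2),
\end{equation}
we obtain \eqref{eqlead}. Taking $N=G_{j+1}-1$, we also see that $X_j\to0$ in $\PP$-probability.

Let $X_j'$ be an independent copy of $X_j$. Integrating Lemma~\ref{Leconv} over $[0,t_0]$ and using \eqref{eqcos} gives
\[
\sum_j\E\min\bigl(1,(X_j-X_j')^2\bigr)<\infty.
\]
Now $2v_j\le\E\min(4\tau^2,(X_j-X_j')^2)$ and $\lambda_j\PP(|X_j'|\le\tau/2)\le\PP(|X_j-X_j'|\ge\tau/2)$. So $\sum v_j$ and $\sum\lambda_j$ converge, and \eqref{eqphi} holds. Comparing $N=G_L$ with $N=G_{L'}$ in \eqref{eqphi}, with $J$ large, we find that $e^{it(m_L+\dots+m_{L'-1})}\to1$ uniformly on $[0,t_0]$ as $L'>L\to\infty$. Thus $\sum m_j$ converges.

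Finally, the convergence of \eqref{eqthree} implies that $X_j\to0$ in probability. If the quotients are bounded, then $\PP_N(\delta_L=d)\ll\PP(\delta_L=d)$, and \eqref{eqlead} follows.
\end{proof}

\begin{rem}
The criterion fails for \emph{every} base with $G_{j+1}/G_j\to1$. We may assume that the digit frequencies exist, since otherwise some function of a single digit has no distribution function. Let $p(x)$ be the sum of the densities of $\{\delta_j\ne0\}$ over $x\le G_j<2x$. If $\delta_j(n)\ne0$, then $r_j(n)<G_{j+1}-G_j=o(G_j)$. So for fixed $K$ and large $x$, no integer has two non-zero digits with $x\le G_j<2^Kx$. This shows that $\liminf p(x)=0$.

Choose $x_{k+1}\ge2x_k$ with $\sum p(x_k)<\infty$. Give the value $k$ to the non-zero digits with $x_k\le G_j<2x_k$, and the value $0$ to all others. Then \eqref{eqthree} converge and \eqref{eqlead} holds. But $\PP_{2x_k}(f\ge k)\ge1/2+o(1)$, so there is no limit law.
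\end{rem}

\subsection{An Effective Version of the Lacunary Erd\H os--Wintner Theorem}

\begin{theo}\label{Th2}
Let $G$ be a lacunary base with admissible exponent $\kappa$, and let $f$ be a $G$-additive function with distribution function $F$. Put $\Phi_j=Q_F(|M_j|+\sigma_j)+\Lambda_j$. Then for all $N\ge1$, with $L=L(N)$,
\begin{equation}\label{eqTh2}
\|F_N-F\|_\infty\ll\Phi_L+\E_NQ_F(|X_L|)+\sum_{j<L}\Bigl(\frac{G_{j+1}}N\Bigr)^{\kappa}\Phi_j.
\end{equation}
The implicit constant is independent of $f$ and $\tau$.
\end{theo}

We do not use the Berry--Esseen inequality. Instead we use that $\|H(\cdot-x)-H\|_\infty=Q_H(|x|)$ for every distribution function $H$. Since $Q_H$ is non-decreasing and subadditive, we have
\begin{equation}\label{eqQ}
Q_H(h)\le(1+h/\eta)Q_H(\eta)\quad(\eta>0),\qquad\E\,Q_H(Y)\le2Q_H(\E Y)\quad(Y\ge0).
\end{equation}
Note also that uniform bounds for differences of distribution functions pass to weak limits, by right-continuity.

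\begin{lemma}\label{LeQ}
For all $b\ge1$ and $h\ge0$ we have $Q_{F_b}(h)\ll Q_F(h)+\Phi_{L(b)}$.
\end{lemma}

\begin{proof}
Let $l=L(b)$. The interval $[0,b)$ has at most $2b/G_l$ $l$-blocks, so $Q_{F_b}\le2Q_{H_l}$. We may assume that $h>0$ and that $\Lambda_l$ is less than a small constant. By Lemma~\ref{LeTK} and Chebyshev's inequality there is a constant $C$ such that, for all $J>l$, the inequality
\[
|f_{\ge l}-(m_l+\dots+m_{J-1})|\le C\sigma_l
\]
fails with $\PP_{G_J}$-probability at most $c/2$. So it holds on full $l$-blocks that cover a proportion $\ge c/2$ of $[0,G_J)$. On each of them $f_{<l}$ has the distribution function $H_l$. Letting $J\to\infty$, we see that for every $y$ some closed interval of length $h+2C\sigma_l$ has $F$-measure at least $\frac c2(H_l(y+h)-H_l(y))$. Hence $Q_{H_l}(h)\ll Q_F(h)+Q_F(\sigma_l)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th2}]
Let $R$ be the right-hand side of \eqref{eqTh2}. For $N'\ge N$ let $\widetilde F_{N'}$ be the distribution function of $f_{<L}$ under $\PP_{N'}$, and let $B(n)$ be the length of the $L$-block of $[0,N')$ that contains $n$. There are $O(N'/N)$ short $L$-blocks, so $\PP_{N'}(L(B)=j)\ll G_{j+1}/N$ for $j<L$. Lemma~\ref{LeQ} gives
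\[
\|F_{N'}-\widetilde F_{N'}\|_\infty\le\E_{N'}Q_{F_B}(|f_{\ge L}|)\ll\E_{N'}Q_F(|f_{\ge L}|)+R.
\]
For $N'=N$ this is $O(R)$, because $f_{\ge L}=X_L$ on $[0,N)$. It is also $O(R)$ for $N'=G_J$ with $J$ large, by Lemma~\ref{LeTK} and \eqref{eqQ}. Here we use that $|M_J|\le\sigma_L$ for large $J$; if $\sigma_L=0$, then all $X_j^*$ with $j\ge L$ vanish.

It remains to compare $\widetilde F_N$ with $\widetilde F_{N'}$. Fix $y$ and put
\begin{equation}\label{eqgk}
g_k=\mathbf 1[f_{<k+1}\le y]-\mathbf 1[f_{<k}\le y].
\end{equation}
Telescoping and \eqref{eqfreq} give
\[
\widetilde F_N(y)-\widetilde F_{N'}(y)\ll\sum_{k<L}(G_{k+1}/N)^\kappa\,\E|g_k|.
\]
On a $k$-block of length $b$, the mean of $|g_k|$ is at most $Q_{F_b}(|X_k|)$. We apply this to the $k$-blocks of $[0,G_{k+1})$ and obtain from Lemmas~\ref{Lefreq} and~\ref{LeQ}
\[
\E|g_k|\ll\E\,Q_F(|X_k|)+\Phi_k+\frac{b_k}{G_{k+1}}\Phi_{L(b_k)},
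\]
where the last term is absent if $b_k=0$. Since $\E|X_k^*|\le|M_k|+|M_{k+1}|+\sigma_k$, the first term is $\ll\Phi_k+\Phi_{k+1}$. So the first two terms contribute $O(R)$. In the contribution of the last term, $\Phi_j$ has a coefficient of at most
\[
\Bigl(\frac{G_{j+1}}N\Bigr)^\kappa\sum_{k>j:\ L(b_k)=j}\Bigl(\frac{G_{j+1}}{G_{k+1}}\Bigr)^{1-\kappa}.
\]
The sum is bounded, by lacunarity if $\kappa<1$ and by the definition of admissibility if $\kappa=1$. Thus $\|F_N-F_{G_J}\|_\infty\ll R$ for all large $J$, and we let $J\to\infty$.
\end{proof}

\section{Cantor and Ostrowski Digital Expansions}\label{sec:Cantor}

A Cantor base is given by $G_{j+1}=a_jG_j$ with integers $a_j\ge2$. Here $r_k(n)$ is the residue of $n$ modulo $G_k$. So the digits are uniform under $\PP$, and $\kappa=1$ is admissible. Condition \eqref{eqlead} becomes
\[
\lim_{j\to\infty}\ \max_{1\le k\le a_j}\frac1k\sum_{d<k}\min\bigl(1,|f(dG_j)|\bigr)=0,
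\]
and Theorem~\ref{Th1} answers the question of \cite[Section 3.3]{DV}.

\begin{ex}
Let $a_j=2^{j+1}$ and $\tau=1$.

(a) Let $f(G_j)=1$ and $f(dG_j)=0$ for $2\le d<a_j$. Then $\sum\E X_j$ and $\sum\Var X_j$ converge. But $F_{2G_j}(y)=\frac12(H_j(y)+H_j(y-1))$, so there is no distribution function. Thus \eqref{eqlead} cannot be omitted.

(b) Let $f(dG_j)=2^j$ for $d=a_j-1$, and $0$ for the other digits. Then $f$ has a distribution function, although $\E X_j=1/2$ for all $j$.

(c) Let $f(dG_j)=(-1)^j/\sqrt{j+1}$ for $1\le d<a_j$. Then $f$ has a distribution function, although $\sum\E(X_j^*)^2=\infty$.

By (a) and (b), the convergence of $\sum\E X_j$ and $\sum\Var X_j$, which is the criterion stated in \cite[Theorem 2.1]{V2}, is neither sufficient nor necessary. By (c), Coquet's condition, as quoted in \cite[Section 3.3]{DV}, is not necessary.
\end{ex}

An Ostrowski base is given by $G_1\ge2$ and $G_{j+1}=a_jG_j+G_{j-1}$ for $j\ge1$, with arbitrary integers $a_j\ge1$. The Zeckendorf base is the case $G_1=2$, $a_j=1$. All these bases are lacunary.

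\begin{lemma}
For every Ostrowski base the exponent $\kappa=1$ is admissible.
\end{lemma}

\begin{proof}
We have $b_j=G_{j-1}$ for $j\ge1$. Fix $k\ge1$ and $r<G_k$, and put
\[
E(N)=\#\{n<N:r_k(n)=r\}-N\PP(r_k=r),\qquad E_j=E(G_j).
\]
We must show that $E(N)\ll1$. Cutting into blocks gives $E(N)=\sum_{j\ge k}\delta_j(N)E_j+O(1)$, and $E_{j+1}=a_jE_j+E_{j-1}$ for $j\ge k$. If $E_jE_{j+1}>0$ for some $j\ge k$, then $|E_l|/G_l$ stays bounded away from $0$ as $l\to\infty$, contrary to Lemma~\ref{Lefreq}. Hence $a_j|E_j|=|E_{j-1}|-|E_{j+1}|$, and $\sum_{j\ge k}a_j|E_j|\le|E_{k-1}|+|E_k|\ll1$.
\end{proof}

\section{Regular Digital Expansions}\label{sec:reg}

We call a base \emph{regular} if $G_{j+1}/G_j$ is bounded and $b_j\gg G_j$ whenever $b_j\ne0$. Such a base is lacunary, and every digit that occurs has frequency $\PP(\delta_j=d)\gg1$. Examples are the Cantor and Ostrowski bases with bounded $a_j$, and all bases for which $G_{j+1}/G_j$ tends to a non-integer. Throughout this section the base is regular, and
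\[
\eps_j=\max_{dG_j<G_{j+1}}|f(dG_j)|.
\]

\subsection{The Erd\H os--Wintner Theorem for Regular Bases}

Since $f(0)=0$ and no digit is rare, we have $v_j\asymp\min(\tau,\eps_j)^2$. So Theorem~\ref{Th1} says that $F$ exists if and only if $\sum\E X_j$ and $\sum\eps_j^2$ converge. In that case we always take $\tau\ge\sup_j\eps_j$, so that $X_j^*=X_j$, $\Lambda_j=0$ and $\sigma_j^2\asymp\sum_{k\ge j}\eps_k^2$.

For $j<L$ we have $|M_j|+\sigma_j\le|M_L|+\sigma_L+2\sum_{j\le k<L}\eps_k$. Theorem~\ref{Th2} and \eqref{eqQ} therefore give
\begin{equation}\label{eqsimple}
\|F_N-F\|_\infty\ll Q_F\Bigl(|M_L|+\sigma_L+\sum_{j<L}(G_j/N)^\kappa\eps_j\Bigr).
\end{equation}
If $\kappa=1$ we also get \eqref{eqgain} from \eqref{eqTh2}. Indeed, the terms with $j<L-h$ contribute $O(1/T)$. For the other terms we use $|M_j|+\sigma_j\ll|M_{L+1}|+(L-j+1)\sigma_{L-h}$ and \eqref{eqQ} with $\eta=1/T$.

The next corollary applies to every linear recurrent base with a simple dominant root that is not an integer. It contains the criteria of \cite[Theorem 7]{DV} and \cite{V3}. Recall that $T_\beta x=\{\beta x\}$ preserves a probability measure on $[0,1)$ with a bounded non-increasing density, the Parry measure \cite{P}. Let $p_d$ be the Parry measure of $\{x:\lfloor\beta x\rfloor=d\}$.

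\begin{cor}\label{Corec}
Suppose that $G_{j+1}/G_j=\beta+O(\vartheta^j)$, where $\beta>1$ is not an integer and $0<\vartheta<1$. Then a $G$-additive function $f$ has a distribution function if and only if the two series
\[
\sum_{j\ge0}\sum_{1\le d<\beta}p_d\,f(dG_j)\qquad\text{and}\qquad\sum_{j\ge0}\sum_{1\le d<\beta}f(dG_j)^2
\]
converge.
\end{cor}

\begin{proof}
It suffices to show that $\PP(\delta_j=d)\to p_d$ exponentially fast. Let $x$ be distributed according to the Parry measure, let $m\ge1$, and put $n=\lfloor xG_{j+m}\rfloor$. The probabilities of $n=0,1,2,\dots$ are non-increasing and $O(1/G_{j+m})$. By \eqref{eqfreq} and partial summation, the event $\delta_j(n)=d$ has probability $\PP(\delta_j=d)+O(\theta^m)$.

Put $\beta_k=G_{k+1}/G_k$, $x_0=x$ and $x_{i+1}=\{\beta_{j+m-1-i}x_i\}$. The greedy algorithm gives $\delta_j(n)=\lfloor\beta_jx_{m-1}\rfloor$. Suppose that none of the numbers $\beta T_\beta^ix$ with $i<m$ lies within $C\vartheta^j\beta^m$ of an integer, where $C$ is a large constant. Then $|x_i-T_\beta^ix|\ll\vartheta^j\beta^i$ by induction, and $\delta_j(n)=\lfloor\beta T_\beta^{m-1}x\rfloor$. By invariance, the excluded $x$ have measure $O(m\vartheta^j\beta^m)$. Hence $\PP(\delta_j=d)=p_d+O(\theta^m+m\vartheta^j\beta^m)$, and we take $m=\lceil\eta j\rceil$ with $\eta>0$ small.
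\end{proof}

\subsection{The Exact Rate of Convergence}

The distance $\|F_N-F\|_\infty$ can be unusually small for special $N$. We therefore study its least non-increasing majorant
\[
\Delta(N)=\sup_{N'\ge N}\|F_{N'}-F\|_\infty.
\]
Besides $Q_H$ we need the modulus of smoothness
\[
\omega_H(h)=\sup_{y}\sup_{0\le u\le h}|H(y+u)-2H(y)+H(y-u)|.
\]
It satisfies $\omega_H\le Q_H$ and $\omega_H(ah)\le(1+a)^2\omega_H(h)$. We set $\mu_j=\max_{k\ge j}(|M_k|+\eps_k)$ and
\[
\Omega_j=Q_{H_j}(\mu_j)+\omega_{H_j}(\sigma_j),\qquad\Theta_j=\max_{1\le b\le G_j}\frac b{G_j}\|F_b-H_j\|_\infty.
\]

\begin{theo}\label{Th3}
Let $G$ be a regular base with admissible exponent $\kappa$, and let $f$ be a $G$-additive function with distribution function $F$. Then for all $N\ge1$, with $L=L(N)$,
\begin{equation}\label{eqexact}
\Delta(N)\asymp Q_{H_L}(\mu_L)+\omega_{H_L}(\sigma_L)+\Theta_L.
\end{equation}
Moreover
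\begin{equation}\label{eqTheta}
\Theta_L\ll\sum_{j<L}(G_j/N)^\kappa\,Q_{H_j}(\eps_j)
\end{equation}
and
\begin{equation}\label{eqsandwich}
\max_{j\le L}\frac{G_j}N\,\Omega_j\ll\Delta(N)\ll\sum_{j\le L}\Bigl(\frac{G_j}N\Bigr)^\kappa\Omega_j.
\end{equation}
The implicit constants are independent of $f$.
\end{theo}

The right-hand side of \eqref{eqexact} does not involve $F$. It is determined by the values $f(n)$ with $n<G_L$ and by the two numbers $\mu_L$ and $\sigma_L$.

The term $\Theta_L$ matters only for fast or irregular rates. If $\psi>0$ is non-increasing and $x^{\kappa'}\psi(x)$ is non-decreasing for some $\kappa'<\kappa$, then \eqref{eqsandwich} shows that
\[
\|F_N-F\|_\infty=O(\psi(N))\quad\text{if and only if}\quad\Omega_j=O(\psi(G_j)).
\]
But $\Theta_L$ cannot be dropped. For the van der Corput sequence we have $\Omega_L\asymp1/N$ and $\Delta(N)\asymp(\log N)/N$, which is the upper bound in \eqref{eqsandwich}.

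Since $\|H_L-F\|_\infty\le\Delta(G_L)\asymp\Delta(N)$, the theorem also gives the general lower bound
\begin{equation}\label{eqlower}
\Delta(N)\gg Q_F(\mu_L)+\omega_F(\sigma_L)\gg_f\mu_L+\sigma_L^2.
\end{equation}
If $f\ge0$, then $\sigma_L\ll M_L$. So the main term $Q_F(|M_L|+\sigma_L)$ of Theorem~\ref{Th2} is a lower bound for $\Delta(N)$, up to a constant, for every non-negative $f$.

The proof uses two lemmas, which are proved in the appendices. We write $\NN(m,v)$ for the normal law with mean $m$ and variance $v$, and $(H*\nu)(y)=\int H(y-x)\,d\nu(x)$. The second part of the first lemma is a strong converse inequality in the sense of Ditzian and Ivanov \cite{DI}, here with a drift.

\begin{lemma}\label{LeA}
Let $H$ be a distribution function and $\nu$ a probability measure with mean $m$ and variance $v$. Then
\[
\|H*\nu-H\|_\infty\ll Q_H(|m|)+\omega_H(\sqrt v).
\]
If $\nu=\NN(m,v)$, the reverse inequality holds as well. The constants are absolute.
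\end{lemma}

\begin{lemma}\label{LeB}
In the situation of Theorem~\ref{Th3} let $\eps=\max_{j\ge L}\eps_j>0$, and let $\nu$ be the law of $\sum_{j\ge L}X_j$ under $\PP$. For every $A\ge A_0(G)$ there is a $v\gg\sigma_L^2$ such that, for all distribution functions $H$,
\[
\|H*\nu-H*\NN(M_L,v)\|_\infty\ll A\,Q_H(\eps)+A^{-1}\omega_H(\sqrt v).
\]
The implicit constants depend only on the base.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{Th3}]
The interval $[0,G_{k+1})$ has $O(1)$ $k$-blocks, so the functions \eqref{eqgk} satisfy $\E|g_k|\ll Q_{H_k}(\eps_k)$. For $k<L$ and $b\le G_L$, \eqref{eqfreq} gives
\[
b\,|\E_bg_k-\E_{G_L}g_k|\ll G_L(G_k/G_L)^\kappa Q_{H_k}(\eps_k).
\]
Summing over $k$ proves \eqref{eqTheta}.

For $N'\ge G_L$ let $\nu_{N'}$ be the law of $f_{\ge L}$ under $\PP_{N'}$. On an $L$-block of length $b$, the function $f_{\ge L}$ is constant and $f_{<L}$ has the distribution function $F_b$. Replacing $F_b$ by $H_L$ on each of the $O(N'/G_L)$ blocks, we get
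\begin{equation}\label{eqconvol}
\|F_{N'}-H_L*\nu_{N'}\|_\infty\ll\Theta_L.
\end{equation}

\emph{The upper bound.} Let $L'=L(N')$. By \eqref{eqfreq}, $\E_{N'}X_j=m_j+O(\theta^{L'-j}\eps_j)$ for $j\le L'$. So the mean of $\nu_{N'}$ is $O(\mu_L)$. Its variance is $O(\sigma_L^2)$, by Lemma~\ref{LeTK} and because $\eps_{L'}\ll\sigma_L$. Lemma~\ref{LeA} and \eqref{eqconvol} give $\|F_{N'}-H_L\|_\infty\ll\Omega_L+\Theta_L$. The same bound follows for $\|F-H_L\|_\infty$, and hence for $\Delta(G_L)\ge\Delta(N)$.

\emph{The lower bound.} Put $\delta=\Delta(G_L)$. Let $j\ge L$, let $d\ge1$ be a possible digit in position $j$, and put $\ell=\min(G_j,G_{j+1}-dG_j)$. By regularity, $\ell\gg G_j$. Comparing the intervals $[0,dG_j)$ and $[0,dG_j+b)$ gives
\begin{equation}\label{eqshift}
b\,\|F_b(\cdot-f(dG_j))-F\|_\infty\le2G_{j+1}\delta\qquad(1\le b\le\ell).
\end{equation}
First take $d=1$ and $j=L+O(1)$ such that $\ell\ge G_L$. Then $\|F_\ell-F\|_\infty\le\delta$, and the choice $b=\ell$ yields $Q_F(|f(G_j)|)\ll\delta$. We can therefore remove the shift in \eqref{eqshift} and obtain
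\[
b\,\|F_b-F\|_\infty\ll G_L\delta\qquad(1\le b\le G_L).
\]
It follows that $\Theta_L\ll\delta$ and that
\begin{equation}\label{eqmono}
G_k\Delta(G_k)\ll G_L\Delta(G_L)\qquad(k\le L).
\end{equation}
It also follows that $\|F_\ell-F\|_\infty\ll\delta$ for all $j\ge L$ and all $d$. Using \eqref{eqshift} again with $b=\ell$, we find $Q_F(\eps)\ll\delta$ for $\eps=\max_{j\ge L}\eps_j$. Hence $Q_{H_L}(\eps)\ll\delta$.

If $\eps=0$ then $\Omega_L=0$. Otherwise we apply Theorem~\ref{Th1} to $f_{\ge L}$ and let $N'\to\infty$ in \eqref{eqconvol}. This gives $\|H_L*\nu-H_L\|_\infty\ll\delta$, with $\nu$ as in Lemma~\ref{LeB}. By Lemmas~\ref{LeA} and~\ref{LeB},
\[
Q_{H_L}(|M_L|)+\omega_{H_L}(\sqrt v)\ll A\delta+A^{-1}\omega_{H_L}(\sqrt v).
\]
If $A$ is a large constant, the last term is absorbed by the left-hand side. So $Q_{H_L}(|M_L|)+\omega_{H_L}(\sigma_L)\ll\delta$. The same holds with any $j\ge L$ in place of $L$, and $\|H_j-H_L\|_\infty\le2\delta$. Thus $Q_{H_L}(|M_j|)\ll\delta$ for all $j\ge L$, and altogether $\Omega_L+\Theta_L\ll\delta$.

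Finally, $\Delta(N)\ge\Delta(G_{L+1})\gg\delta$ by \eqref{eqmono} with $L+1$ in place of $L$. This proves \eqref{eqexact}, and \eqref{eqsandwich} follows from \eqref{eqexact}, \eqref{eqTheta} and \eqref{eqmono}.
\end{proof}

\begin{ex}
Take the binary or the Zeckendorf base. Suppose that $|f(G_j)|\asymp j^{-\alpha}$ for $j\ge1$, where $\alpha>1/2$, and that $\sum f(G_j)$ converges. Constants may now depend on $f$. We claim that
\[
\Delta(N)\asymp\mu_L+L^{1-2\alpha}\qquad(L\ge1).
\]
The lower bound is \eqref{eqlower}. For the upper bound we use the product estimates of \cite[Sections 2.2 and 4]{DV}. They give $|\varphi_{G_L}(t)|\ll\exp(-c_1t^2\sum f(G_j)^2)$, where the sum is over $j<L$ with $|tf(G_j)|\le\pi$. Hence $|\varphi_{G_L}(t)|\ll\exp(-c_2|t|^{1/\alpha})$ for $|t|\le T=c_3L^\alpha$. Esseen's inequality $Q_{H_L}(1/T)\ll T^{-1}\int_{-T}^T|\varphi_{G_L}|$ shows that $Q_{H_L}(L^{-\alpha})\ll L^{-\alpha}$. By \eqref{eqTheta}, $\Theta_L\ll L^{-\alpha}\ll\mu_L$.

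Now convolve $H_L$ with the probability density proportional to $(\sin(Tx/4)/x)^4$, whose Fourier transform is supported in $[-T,T]$. By \eqref{eqQ} this changes $H_L$ by $O(L^{-\alpha})$, and the first two derivatives of the result are $O(1)$. So $\Omega_L\ll\mu_L+\sigma_L^2$, which proves the claim.

For positive values this gives
\[
\Delta(N)\asymp(\log N)^{1-\alpha}\qquad\text{for all }\alpha>1.
\]
In \cite{DV} this upper bound is obtained for $\alpha<2$, and $\sqrt{\log\log N}(\log N)^{-\alpha/2}$ for $\alpha\ge2$. For $f(G_j)=(-1)^jj^{-\alpha}$ we have $\mu_L\asymp L^{-\alpha}$, because the digit frequencies converge exponentially fast. Then $\Delta(N)\asymp(\log N)^{-\min(\alpha,2\alpha-1)}$, and for $\alpha<1$ the modulus of smoothness is the dominant term.
\end{ex}

\subsection{Cantor--Lebesgue Measures}

Let $G_j=2^j$ and $f(2^j)=\beta^j$ with $0<\beta<1$, so that $F$ is a Bernoulli convolution. For $\beta\le1/2$ the numbers $F(f(n))$ form the van der Corput sequence, and $\|F_N-F\|_\infty$ is its star discrepancy. In the remaining range we can give the exact order for each single $N$.

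\begin{theo}\label{Th4}
Let $1/2<\beta<1$ and $\gamma=\log(1/\beta)/\log2$. Then
\[
\|F_N-F\|_\infty\asymp_\beta Q_F(N^{-\gamma})\qquad(N\ge1).
\]
In particular $\|F_N-F\|_\infty\gg_\beta N^{-\gamma}$, and $\|F_N-F\|_\infty=O(N^{-\gamma})$ if and only if $F$ has a bounded density.
\end{theo}

For a bounded density, \cite[Theorem 4]{DV} gives the exponent $\gamma/(2+\gamma)$. Shmerkin \cite{Sh} proved that for all $\beta\in(1/2,1)$ outside a set of Hausdorff dimension zero, $F$ has a density that lies in $L^p$ for every finite $p$. For these $\beta$, H\"older's inequality gives $\|F_N-F\|_\infty=N^{-\gamma+o(1)}$.

\begin{proof}
The upper bound is \eqref{eqsimple}, since $\sum_{j<L}2^{j-L}\beta^j\ll_\beta\beta^L\asymp N^{-\gamma}$. For the lower bound we identify $[0,2^{L+1})$ with $\{0,1\}^{L+1}$. The events $\{n<N\}$ and $\{f\le y\}$ are both decreasing, so they are positively correlated by Harris's inequality \cite{H}. This means that $F_N\ge H_{L+1}$. Also $F\le H_{L+2}$, because $f\ge0$. Hence
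\[
F_N(y)-F(y)\ge\tfrac12\bigl(H_{L+1}(y)-H_{L+1}(y-\beta^{L+1})\bigr).
\]
As $H_{L+1}$ is a convolution factor of $F$, we have $Q_{H_{L+1}}\ge Q_F$, and the lower bound follows.
\end{proof}

\begin{rem}
Theorem~\ref{Th3} does not extend to all lacunary bases. In example (b) of Section~\ref{sec:Cantor}, replace the value $2^j$ by $1$. Then $f$ is integer-valued, so $\Delta(N)\to0$, while $Q_{H_L}(\mu_L)\ge\PP_{G_L}(f=0)\gg1$. For bases with rare digits we have only the upper bound of Theorem~\ref{Th2}, and the exact order remains open. We have also not determined the best exponent $\kappa$ beyond the Cantor and Ostrowski cases.
\end{rem}

\appendix

\section{Proof of Lemma~\ref{LeA}}

The case $v=0$ is trivial. For $v>0$ put $U_v=H*\NN(0,v)$. The normal density and its second derivative are even, with integrals $1$ and $0$. So $U_v-H$ and $U_v''$ are integrals of second differences of $H$ against these kernels. This gives
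\begin{equation}\label{eqU}
\|U_v-H\|_\infty\ll\omega_H(\sqrt v),\qquad\|U_v^{(k)}\|_\infty\ll v^{-k/2}\omega_H(\sqrt v)\quad(k=2,3,4),
\end{equation}
where for $k=3,4$ we differentiate the second factor in $U_v''=U_{v/2}''*\NN(0,v/2)$. To prove the upper bound, we centre $\nu$ at the cost $Q_H(|m|)$, replace $H$ by $U_v$, and apply Taylor's formula.

For the converse we may assume $v=1$ by scaling. Let $Y$ have the law $\nu=\NN(m,1)$, and put $\delta=\|H*\nu-H\|_\infty$. If $m\ge4$, then for all $y$
\[
\delta\ge\PP(Y\ge m/2)\bigl(H(y)-H(y-m/2)\bigr)-\E\bigl[1+|Y|/2;\,Y<0\bigr]\,Q_H(m/2),
\]
by monotonicity and \eqref{eqQ}. Hence $\delta\ge\frac12Q_H(m/2)$. This suffices, since $\omega_H(1)\le Q_H(m/2)$. The case $m\le-4$ is symmetric.

Now let $|m|\le4$ and $z=t^2/2-imt$, so that $\E e^{itY}=e^{-z}$. The probability density $\rho(x)$ proportional to $\exp(mx-|x|\sqrt{m^2+2})$ has the characteristic function $1/(1+z)$. We have
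\[
1-\frac1{1+z}=w(t)(1-e^{-z}),\qquad w(t)=\frac z{(1+z)(1-e^{-z})}.
\]
The function $w$ is smooth in $(t,m)$, and $w-1$ and $w'$ are $O(1/(1+t^2))$, uniformly in $m$. By Plancherel's theorem and the Cauchy--Schwarz inequality, $w$ is the Fourier transform of a measure of total variation $O(1)$. Hence $g=H*\rho$ satisfies $\|H-g\|_\infty\ll\delta$.

The derivative $g'$ is bounded and Lipschitz, and $mg'-\frac12g''=H-g$ almost everywhere. For $m>0$ the only bounded solution is
\[
g'(y)=2\int_0^\infty e^{-2ms}(H-g)(y+s)\,ds,
\]
and there is a similar formula for $m<0$. In all cases $|m|\,\|g'\|_\infty\ll\delta$, and therefore $\|g''\|_\infty\ll\delta$. We conclude that
\[
Q_H(|m|)+\omega_H(1)\le6\|H-g\|_\infty+|m|\,\|g'\|_\infty+\|g''\|_\infty\ll\delta,
\]
as required. \qed

\section{Proof of Lemma~\ref{LeB}}

We use Lindeberg's method in the form developed by Rio \cite{R} for mixing sequences. Let $\psi$ depend on the digits in positions $\le k$, and let $\chi$ depend on finitely many digits in positions $\ge i$, where $i>k$. Applying \eqref{eqfreq} to $\psi$ on each $i$-block of $[0,N)$ and letting $N\to\infty$, we get
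\begin{equation}\label{eqmix}
\Cov(\psi,\chi)\ll\theta^{i-k}\|\psi\|_\infty\|\chi\|_\infty.
\end{equation}

From now on all indices are $\ge L$. Put $\xi_j=X_j-m_j$ and $S_j=\sum_{L\le i<j}\xi_i$, and let $S$ be the $L^2$-limit of $S_j$. We have $\Var(S-S_j)\asymp\sigma_j^2$. The upper bound comes from Lemma~\ref{LeTK}. For the lower bound we apply Lemma~\ref{Leconv} to $f_{\ge j}$, divide by $t^2$ and let $t\to0$. By Lemma~\ref{Lefreq} this gives $\sum_{j\le i<J}v_i\ll\Var(S_J-S_j)$. Also $\Cov(S_j,S-S_j)\ll\eps^2$ by \eqref{eqmix}. So for $A\ge A_0$,
\[
t_j:=\E S^2-\E S_j^2+A^2\eps^2\asymp\sigma_j^2+A^2\eps^2.
\]
We take $v=t_L$ and note that $t_{j+1}\asymp t_j\ll v$. Put
\[
d_j=t_j-t_{j+1}=\E\xi_j^2+2\sum_{i<j}\E\xi_i\xi_j,\qquad e_j=\sum_{i\le j}\theta^{(j-i)/2}\eps_i\eps_j.
\]
Then $d_j\ll e_j\ll\eps^2$ and $T_j:=A^2\eps^2+\sum_{i\ge j}e_i\ll t_j$.

We claim that for every smooth function $\phi$ with $\|\phi'''\|_\infty\le1$,
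\begin{equation}\label{eqLind}
\E\phi(S_{j+1})-\E\phi(S_j)=\tfrac12d_j\,\E\phi''(S_j)+O(\eps e_j).
\end{equation}
The left-hand side is $\E\xi_j\phi'(S_j)+\frac12\E\xi_j^2\phi''(S_j)+O(\eps_j^3)$. We write $\phi'(S_j)=\phi'(0)+\sum_{i<j}(\xi_i\phi''(S_i)+\psi_i)$, where $\psi_i=O(\eps_i^2)$ depends on the digits in positions $\le i$. By \eqref{eqmix}, $\E\xi_j\psi_i\ll\theta^{j-i}\eps_i^2\eps_j$. So it suffices to show that, for $i\le j$,
\begin{equation}\label{eqtriple}
\E\,\xi_i\xi_j\phi''(S_i)=\E\xi_i\xi_j\cdot\E\phi''(S_j)+O\bigl(\theta^{(j-i)/2}\eps\eps_i\eps_j\bigr).
\end{equation}
We have $\phi''(S_i)=\phi''(0)+\sum_{k<i}\chi_k$ with $\chi_k=\phi''(S_{k+1})-\phi''(S_k)=O(\eps)$. Applying \eqref{eqmix} at the larger of the two gaps $i-k$ and $j-i$ gives
\[
\E\bigl[(\chi_k-\E\chi_k)\xi_i\xi_j\bigr]\ll\theta^{(j-k)/2}\eps\eps_i\eps_j.
\]
Summing over $k$ proves \eqref{eqtriple} with $\E\phi''(S_i)$ in place of $\E\phi''(S_j)$. These two numbers differ by $O((j-i)\eps)$, and $\E\xi_i\xi_j\ll\theta^{j-i}\eps_i\eps_j$. This proves \eqref{eqtriple} and \eqref{eqLind}.

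Now apply \eqref{eqLind} to a multiple of $\phi(x)=U_{t_{j+1}}(y-x)$, using \eqref{eqU}. The heat equation and \eqref{eqU} give
\[
U_{t_j}=U_{t_{j+1}}+\tfrac12d_jU''_{t_{j+1}}+O\bigl(d_j^2t_j^{-2}\omega_H(\sqrt v)\bigr),
\]
and $d_j^2t_j^{-2}\ll\eps e_jt_j^{-3/2}$. Therefore
\[
\E\,U_{t_{j+1}}(y-S_{j+1})-\E\,U_{t_j}(y-S_j)\ll\eps\,(T_j-T_{j+1})\,T_j^{-3/2}\,\omega_H(\sqrt v).
\]
We sum over $j\ge L$. Since $\sum_j(T_j-T_{j+1})T_j^{-3/2}\le\int_{A^2\eps^2}^\infty x^{-3/2}\,dx=2/(A\eps)$, we obtain
\[
\E\,U_{A^2\eps^2}(y-S)-U_v(y)\ll A^{-1}\omega_H(\sqrt v).
\]
Finally $\|U_{A^2\eps^2}-H\|_\infty\ll\omega_H(A\eps)\ll A\,Q_H(\eps)$. Replacing $y$ by $y-M_L$ completes the proof. \qed

\end{document}
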